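\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\y}{{\bf y}}
\newcommand{\1}{{\bf 1}}
\newcommand{\al}{\alpha}
\newcommand{\dist}{{\rm dist}}

\begin{document}
\title{From Minimum Algebraic Connectivity to Expansion\\ with Linearly Many Flips}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abdi and Ghorbani, and independently Zhu, recently proved the Aldous--Fill
conjecture, which determines how small the spectral gap of a connected regular
graph can be. We determine how much local change is needed to repair a small
gap. A flip exchanges two neighbours between the ends of an edge, and so
preserves degrees and connectedness. Mahlmann and Schindelhauer (2005)
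conjectured that $O(dn\log n)$ random flips turn a connected $d$-regular graph
of order $n$ into an expander. We prove that, when the flips may be chosen, no
logarithmic factor is needed. There are absolute constants $C,c>0$ such that
every connected $d$-regular graph of order $n$, with $d\ge3$, can be transformed
by at most $Cdn$ flips into a graph with algebraic connectivity at least $cd$.
The order $dn$ is optimal. In contrast, for fixed odd $d$, a regular graph with
minimum algebraic connectivity remains asymptotically extremal after any $o(n)$
flips. Its least attainable relaxation time therefore falls from order $n^2$ to
order one while the number of flips changes by a constant factor.

\vspace{4mm}

\noindent {\bf AMS Mathematics Subject Classification\,(2020):}
05C50, 05C48, 05C81
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs in this paper are finite and simple unless they are called multigraphs.
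We write $\mu(G)$ for the {\em algebraic connectivity} of $G$, the second
smallest eigenvalue of its Laplacian matrix. If $G$ is connected and
$d$-regular, the random walk on $G$ has {\em relaxation time} $\tau=d/\mu(G)$.
Aldous and Fill \cite{AldousFill} conjectured that
$\tau\le(1+o(1))3n^2/(2\pi^2)$ for all such graphs of order $n$. This has now
been proved by Abdi and Ghorbani \cite{AbGh} and by Zhu \cite{Zhu}.

The slowest graphs are long chains of small dense blocks. Their structure is
found by switching pairs of edges so that $\mu$ decreases \cite{AbGh,AbGhIm}.
We are interested in the opposite direction: how many local switches does it
take to make an arbitrary regular graph fast?

Let $abcf$ be a path in $G$ such that $ac$ and $bf$ are not edges. The {\em
flip} $(a,b,c,f)$ deletes $ab,cf$ and adds $ac,bf$. The new graph is simple and
has the same degrees. It is connected if $G$ is, because the edge $bc$ is kept.
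Mahlmann and Schindelhauer introduced this operation to maintain peer-to-peer
networks, and they proposed the following.

\begin{conjecture}[Mahlmann and Schindelhauer \cite{MS}]\label{conj:MS}\rm
Starting from any connected $d$-regular graph of order $n$, a sequence of
$O(dn\log n)$ random flips produces an expander with high probability.
\end{conjecture}

\subsection{Building expanders by flips}

Feder, Guetz, Mihail and Saberi \cite{FGMS} proved that the random flip chain
mixes in polynomial time. Their bound was improved by Cooper, Dyer, Greenhill
and Handley \cite{CDGH}. Allen-Zhu, Bhaskara, Lattanzi, Mirrokni and Orecchia
\cite{ABLMO} obtained an expander after $O(d^2n^2\sqrt{\log n})$ random flips
when $d=\Omega(\log n)$. Giakkoupis \cite{Giakkoupis} reduced this to
$O(dn\log^2n)$ when $d=\Omega(\log^2n)$.

One may also choose the flips, for instance by steering towards a prescribed
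expander. In cubic multigraphs flips are called Whitehead moves. Rafi and Tao
\cite{RafiTao} showed that $O(\log n)$ rounds of simultaneous moves, and hence
$O(n\log n)$ moves, lead from any isomorphism class to any other. This order
cannot be improved for most targets: by the encoding argument of Sleator, Tarjan
and Thurston \cite{STT}, $k$ moves reach only $2^{O(n+k)}$ classes. Thus a
linear number of moves reaches a vanishing proportion of all cubic graphs.
Moreover, an expander obtained from a chain must have linearly many edges whose
ends were originally at linear distance. We show that a linear number of flips
is nevertheless enough.

\subsection{The main results}

Our main theorem holds uniformly over all degrees.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Every
connected $d$-regular graph of order $n$, where $3\le d\le n-1$, can be
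transformed by at most $Cdn$ flips into a connected $d$-regular graph $G^*$ with
\[
 \mu(G^*)\ge cd.
\]
In particular, the relaxation time of $G^*$ is at most $1/c$.
\end{theorem}

The number of flips is thus proportional to the number of edges. Part (i) of the
next theorem shows that this is best possible. Part (ii) shows that a small
linear number of flips may achieve almost nothing. As in \cite{AbGh}, a
connected $d$-regular graph is {\em $\mu$-minimal} if no connected $d$-regular
graph of the same order has smaller algebraic connectivity.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item[\rm(i)] For every $d\ge3$ and every positive multiple $n$ of $2(d+1)$,
there is a connected $d$-regular graph of order $n$ such that every graph $G'$
obtained from it by $k$ flips satisfies $\mu(G')\le8(k+1)/n$.
\item[\rm(ii)] For every odd $d\ge3$ there are $c_d,C_d>0$ such that the
following holds for all large even $n$. If $G'$ is obtained from a $\mu$-minimal
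$d$-regular graph of order $n$ by $k\le c_dn$ flips, then
\[
 \mu(G')\le\left(1+C_d\frac{k+1}{n}\right)\frac{(d-1)\pi^2}{n^2}.
\]
\end{enumerate}
\end{theorem}

For odd $d$, the minimum itself is $(d-1)\pi^2/n^2+O_d(n^{-3})$
\cite[Corollary~1.4]{AbGh}. The two theorems therefore give the following.

\begin{corollary}\label{cor:jump}
Fix an odd $d\ge3$. Let $\tau_k$ be the least relaxation time attainable with at
most $k$ flips from a given $\mu$-minimal $d$-regular graph of order $n$. Then
\[
 \tau_k=\begin{cases}
 (1+o(1))\dfrac{dn^2}{(d-1)\pi^2},&k=o(n),\\[2mm]
 \Theta_d(n^2),&k\le c_dn,\\[1mm]
 O(1),&k\ge Cdn.
 \end{cases}
\]
\end{corollary}

Theorem~\ref{thm:main} does not prove Conjecture~\ref{conj:MS}. Our flips are
selected with knowledge of the whole graph, and we make no claim about random
flips. We also do not determine the best value of $c$.

\subsection{Outline of the proofs}\label{sec:outline}

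We fix a spanning tree and move only the other edges, which we call chords. Two
chords can exchange an end at a cost proportional to the length of a path
joining those ends. The idea of simulating such a switch by flips comes from
\cite{FGMS,CDGH}. We give a direct proof of the form that we need. If only tree
paths are used, however, one switch may cost $n$ flips.

We avoid this cost by using one chord as a shuttle. Order the vertices along a
walk around the tree, and let $\varphi$ be an increasing partial map of the
positions. The two ends of the shuttle can visit all pairs $\al,\varphi(\al)$
while each end travels around the tree only once. Whenever the shuttle is in
place, switches between these two positions are cheap. Bourgain and Yehudayoff
\cite{Bourgain,BY} proved that a bounded number of increasing partial maps can
form an expander. A bounded number of passes therefore lets us switch along every
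edge of an expander. The relation between such expanders and sequential access
to data is discussed in \cite{DvirWigderson,DSW}; we use it here to pay for the
flips.

A second difficulty remains. We control only one end of each switched chord, and
the other ends are placed arbitrarily by the given graph. Suppose, however, that
a cut separates $x$ from $y$. Wherever $z$ and $w$ lie, the cut is crossed by
one of the edges $xz,yw$ or by one of the edges $yz,xw$. So we choose between
these two alternatives at random, for many disjoint switches. The local lemma,
applied to connected sets as in \cite{FriezeMolloy,BiluLinial}, gives a choice
that is good for all cuts.

\subsection{Organization}

Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:switch} expresses a switch as a sequence of flips.
Section~\ref{sec:plan} selects the switches, and Section~\ref{sec:shuttle}
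carries them out and counts the flips. Section~\ref{sec:expansion} completes the
proof of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves
Theorem~\ref{thm:lower}.

\section{Expanders and transversals}\label{sec:prelim}

Here we fix notation and record four known results.

We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. An
edge {\em leaves} a set if it has exactly one end in the set. Let $e_G(S)$ be
the number of edges of $G$ leaving $S$. Cheeger's inequality (see \cite{Mohar})
says that a $d$-regular graph $G$ satisfies
\begin{equation}\label{eq:cheeger}
 \mu(G)\ge\frac{i(G)^2}{2d},\qquad\text{where}\quad
 i(G)=\min_{0<|S|\le n/2}\frac{e_G(S)}{|S|}.
\end{equation}

Put $[m]=\{1,\ldots,m\}$. A partial map of $[m]$ is {\em monotone} if it is
strictly increasing on its domain.

\begin{theorem}[Bourgain and Yehudayoff \cite{BY}]\label{thm:BY}
There are an integer $K\ge1$ and a real $\eta>0$ such that, for every
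sufficiently large $m$, there are monotone partial maps
$\varphi_1,\ldots,\varphi_K$ of $[m]$ with
$|\bigcup_j\varphi_j(U)|\ge(1+\eta)|U|$ whenever $U\subseteq[m]$ and
$|U|\le m/2$.
\end{theorem}

Let $H$ be the multigraph on $[m]$ having an edge between $\al$ and
$\varphi_j(\al)$ for each pair $(j,\al)$ for which $\varphi_j(\al)$ is defined
and differs from $\al$. We call its edges {\em links}. The maximum degree of $H$
is at most $2K$, and
\begin{equation}\label{eq:links}
 e_H(U)\ge\eta|U|\qquad(|U|\le m/2).
\end{equation}
For the finitely many remaining values of $m$, use the single map
$\al\mapsto\al+1$. After decreasing $\eta$, we may assume that $\eta\le1$ and
that \eqref{eq:links} holds for every $m\ge1$. The constants $K,\eta$ are fixed
from now on.

\begin{theorem}[Haxell \cite{Haxell}]\label{thm:haxell}
Suppose a graph has maximum degree at most $r\ge1$, and its vertex set is
partitioned into classes of size at least $2r$. Then some independent set
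contains one vertex from each class.
\end{theorem}

\begin{lemma}[Lov\'asz local lemma {\cite[Lemma~5.1.1]{AlonSpencer}}]\label{lem:LLL}
Let $(A_i)$ be a finite family of events, where $A_i$ is mutually independent of
the events $A_j$ with $j\notin J_i\cup\{i\}$. Suppose there are numbers
$\xi_i\in[0,1)$ with $\Pr(A_i)\le\xi_i\prod_{j\in J_i}(1-\xi_j)$ for all $i$.
Then with positive probability none of the events occurs.
\end{lemma}

\section{Switches and flips}\label{sec:switch}

In this section we show that two edges can exchange ends at a cost that is linear
in their distance and independent of the degree.

Let $a,b,c,f$ be distinct vertices such that $ab,cf$ are edges and $ac,bf$ are
not. The {\em switch} $(a,b,c,f)$ deletes $ab,cf$ and adds $ac,bf$. Its {\em
length} is the smaller of $\dist(b,c)$ and $\dist(a,f)$, both measured in
$G-\{ab,cf\}$. The tuples $(b,a,f,c)$ and $(f,c,b,a)$ describe the same switch.
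The flips are the switches of length one.

\begin{lemma}\label{lem:switch}
In a $d$-regular graph with $d\ge3$, a switch of finite length $\ell$ can be
performed by at most $2\ell-1$ flips.
\end{lemma}

\begin{proof}
We use induction on $\ell$, and may assume $\ell\ge2$. By symmetry, there is a
shortest path $P=v_0v_1\cdots v_\ell$ from $b$ to $c$ in $G-\{ab,cf\}$. Any edge
of $G$ between nonconsecutive vertices of $P$ is $ab$ or $cf$. Call $a,b,c,f$
the {\em terminals}, and call the pairs $ab,cf,ac,bf$ {\em special}.

A flip involves five pairs: the three edges of its path and the two new edges.
Call it {\em shortening} if none of these pairs is special and, after the flip,
the given switch has length less than $\ell$. If such a flip exists, perform it,
perform the switch, and reverse the flip. The reversal is possible because the
switch changes none of the five pairs. By induction this takes at most $2\ell-1$
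flips. We find a shortening flip in all cases but one. We repeatedly use the
following consequence of regularity:
\begin{equation}\label{eq:regular}
 |N(x)\setminus N[y]|=|N(y)\setminus N[x]|\qquad(xy\in E(G)).
\end{equation}

\emph{Case 1: $a$ or $f$ lies on $P$.}
They do not both lie on $P$, since their distance would then be less than
$\ell$. By symmetry, let $a=v_i$. Then $2\le i\le\ell-2$, and the vertices
$p=v_{i-1}$ and $r=v_{i+1}$ are not terminals. Both $p$ and $b$ belong to
$N(a)\setminus N[r]$. By \eqref{eq:regular}, there is $e\in N(r)\setminus N[a]$
with $e\ne v_{i+2}$. We have $e\ne b$ because $b\in N(a)$. Also $e\ne c$,
because $r$ is adjacent to $c$ only if $c=v_{i+2}$. Hence the flip $(p,a,r,e)$
involves no special pair. It allows $P$ to omit $a$, so it is shortening.

In the remaining cases neither $a$ nor $f$ lies on $P$. Put $v=v_1$ and $u=v_2$.
Since $u\in N(v)\setminus N[b]$, the set $N(b)\setminus N[v]$ is nonempty.

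\emph{Case 2: $N(b)\setminus N[v]$ contains a vertex $e\ne a$.}
The flip $(e,b,v,u)$ involves no special pair and creates the edge $bu$. It is
shortening.

\emph{Case 3: $N(b)\setminus N[v]=\{a\}$ and $\ell=2$.}
Here $u=c$. The three flips
\[
 (a,b,v,c),\qquad(v,b,c,f),\qquad(a,v,c,b)
\]
can be performed in this order, and their composition is the given switch.

\emph{Case 4: $N(b)\setminus N[v]=\{a\}$ and $\ell\ge3$.}
Put $W=N(b)\setminus\{a\}$ and $x=v_3$. Then $N[v]=W\cup\{b,u\}$, and neither
$v$ nor $u$ is a terminal.

Suppose first that some $w\in W$ is not adjacent to $u$. Then
$b,w\in N(v)\setminus N[u]$, so there is $e\in N(u)\setminus N[v]$ with
$e\ne x$. The flip $(b,v,u,e)$ creates $bu$ and retains $ux$. Each of its five
pairs contains $v$ or $u$, so it is shortening.

Otherwise $N(u)=W\cup\{x\}$. The vertex $x$ has no neighbour in $W$, since $P$
is shortest. As $d\ge3$, we can choose $e\in N(x)\setminus\{u\}$ with $e\ne v_4$
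if $\ell\ge4$, and with $e\ne f$ if $\ell=3$. Then $e\notin N[u]$, and $xe$ is
not special. The flip $(v,u,x,e)$ creates $vx$ and retains the part of $P$
beyond $x$. It is shortening.
\end{proof}

\section{Selecting the switches}\label{sec:plan}

In this section we select a family of compatible switches in the given graph. No
flips are performed yet. Throughout Sections~\ref{sec:plan}--\ref{sec:expansion},
$G$ is a connected $d$-regular graph of order $n$ with $d\ge3$.

\subsection{Cells and spare chords}

We divide the vertices into cells, which will play the role of the vertices of
$H$. We also reserve a few edges for moving the shuttle.

For positive integers $D$ and $\theta$, put
\[
 q=\left\lfloor\frac{D-4}{64K\theta}\right\rfloor,\qquad \Delta=18KD,
\]
and consider the condition
\begin{equation}\label{eq:constants}
 \frac{\eta q}{32}\ge\log(4\Delta^2)+2K.
\end{equation}
For fixed $\theta$ it holds for all large $D$. It implies $q\ge168$.

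Fix an integer $d_0\ge32$ such that, for every $d\ge d_0$, the values
$D=\lceil d/2\rceil$ and $\theta=1$ satisfy \eqref{eq:constants} and
$q\ge d/(200K)$. Then fix $D_0\ge d_0$ such that $D=D_0$ and $\theta=d_0$
satisfy \eqref{eq:constants}. Both $d_0$ and $D_0$ are absolute constants. Only
finitely many connected graphs have order less than $D_0$. For them
Theorem~\ref{thm:main} holds without flips, so we assume $n\ge D_0$.

Choose a spanning tree $T$ of $G$. The other edges are {\em chords}, and each
end of a chord is a {\em slot} at the corresponding vertex. A vertex $v$ has
$d-\deg_T(v)$ slots. Fix a closed walk traversing every edge of $T$ exactly
twice, and call it the {\em tour}. List the vertices in the order of their first
visits by the tour. Since $T[S]$ is a forest, every vertex set $S$ satisfies
\begin{equation}\label{eq:tree}
 \sum_{v\in S}\deg_T(v)\le2|S|+e_T(S).
\end{equation}

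We partition the list into intervals, called {\em cells}, as follows.
\begin{itemize}
\item If $d\ge d_0$, put $D=\lceil d/2\rceil$ and $\theta=1$. Every vertex is a
cell. It is {\em active} if it has at least $D$ slots, and {\em passive}
otherwise. A passive vertex has degree greater than $d/2$ in $T$.
\item If $d<d_0$, put $D=D_0$ and $\theta=d_0$. There are $(d-2)n+2>D$ slots.
Going through the list, close a cell as soon as it has at least $D$ slots, and
add any remaining vertices to the last cell. All cells are active.
\end{itemize}
In both cases every active cell has at least $D$ slots, and every cell has at
most $3D$ slots. Moreover, for any vertex $v$ and any cell, at most $\theta$
slots of that cell have their opposite end at $v$.

There is at least one active cell; for $d\ge d_0$, a leaf of $T$ is active.
Number the active cells $1,\ldots,m$ in the order of the list, and place the
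multigraph $H$ on them.

\begin{lemma}\label{lem:spare}
There is a set of chords having at least one slot in every active cell and at
most four slots in every cell.
\end{lemma}

\begin{proof}
Any $k$ active cells have at least $kD$ slots, and the opposite ends of these
slots meet at least $k/3$ cells. Apply Hall's theorem with three copies of each
cell. It gives one slot in each active cell such that no cell contains more than
three of their opposite ends. Take the chords of these slots.
\end{proof}

Call these chords and their slots {\em spare}. In each active cell $\al$, fix a
vertex $r_\al$ having a spare slot.

\subsection{Disjoint units}

We now attach to each link many small configurations that do not interfere with
one another.

For every link $\al\beta$, pair $D-4$ nonspare slots of $\al$ with $D-4$
nonspare slots of $\beta$ in any way. Each pair is a {\em unit} of the link. A
unit consists of a chord $xz$ with its slot at $x\in\al$ and a chord $yw$ with
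its slot at $y\in\beta$. Its {\em support} consists of those pairs among
\[
 xz,\quad yw,\quad yz,\quad xw
\]
whose two vertices are distinct. There are two kinds of unit.

If $z\in N[y]$ or $w\in N[x]$, the support contains a path of $G$ from $x$ to
$y$ of length at most two. Fix such a path, and call the unit a {\em path unit}.
Otherwise $x,y,z,w$ are distinct and $(z,x,y,w)$ is a switch in $G$. We then
call the unit a {\em switch unit}.

\begin{lemma}\label{lem:units}
One can select $q$ units of each link so that all selected units have pairwise
disjoint supports.
\end{lemma}

\begin{proof}
We count the units whose support contains a given pair of vertices. One vertex
$u$ of the pair plays the role of $x$ or $y$, and the other vertex $v$ plays the
role of $z$ or $w$. There are two choices for $u$, and at most $2K$ links at its
cell. For each such link, at most one unit uses the slot at $u$ of a chord $uv$.
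At most $\theta$ units use a slot in the other cell whose opposite end is at
$v$. Hence the pair lies in at most $4K(1+\theta)\le8K\theta$ supports.

Join two units when their supports meet. The resulting graph has maximum degree
at most $32K\theta$. Form $q$ disjoint classes of $64K\theta$ units from each
link, discard the other units, and apply Theorem~\ref{thm:haxell}.
\end{proof}

From now on only the selected units are considered. Define a graph $\Gamma$ on
all cells, active or passive. Two cells are adjacent in $\Gamma$ if they are
joined by a link or by a pair in some support.

We claim that a given cell meets at most $16KD$ support pairs. At most $4KD$
pairs meet it at a vertex in the role of $x$ or $y$. Each of its at most $3D$
slots is opposite to a slot used by at most $2K$ units, and each such unit has
at most two pairs at the corresponding vertex $z$ or $w$. This accounts for at
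most $12KD$ further pairs. In particular, $\Gamma$ has maximum degree at most
$\Delta$.

\subsection{A choice that is good for all cuts}

We decide which switch units should be switched.

Give every switch unit a {\em state}, on or off. Its {\em planned edges} are
$yz,xw$ if it is on, and $xz,yw$ if it is off. The planned edges of a path unit
are the edges of its path.

Let $U$ be a set of cells. We also write $U$ for the union of these cells when
speaking of edges leaving it. Let $a(U)$ be the number of active cells in $U$,
and let $e_H(U)$ be the number of links leaving $U$. A unit {\em serves} $U$ if
its link leaves $U$ and one of its planned edges leaves $U$. Call $U$ {\em
admissible} if it is nonempty, is connected in $\Gamma$, and satisfies
$|U|/2\le a(U)\le m/2$. By \eqref{eq:links}, an admissible set has
\begin{equation}\label{eq:admissible}
 e_H(U)\ge\eta|U|/2.
\end{equation}

\begin{lemma}\label{lem:states}
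The states can be chosen so that every admissible set $U$ is served by at least
$q\,e_H(U)/4$ units.
\end{lemma}

\begin{proof}
Choose the states independently and uniformly. Consider a unit of a link leaving
$U$, say with $x\in U$ and $y\notin U$. A path unit always serves $U$. A switch
unit serves $U$ in the off state if $z\notin U$, and in the on state if
$z\in U$. Thus the $q\,e_H(U)$ units of these links serve $U$ independently,
each with probability at least $1/2$. Let $A_U$ be the event that fewer than a
quarter of them do so. The Chernoff bound, \eqref{eq:admissible} and
\eqref{eq:constants} give
\[
 \Pr(A_U)\le e^{-q\,e_H(U)/16}\le e^{-\eta q|U|/32}
 \le(4\Delta^2)^{-|U|}e^{-2K|U|}.
\]

Put $\xi_U=(4\Delta^2)^{-|U|}$. A connected set of $s$ cells containing a given
cell is the vertex set of a walk of length $2(s-1)$ in $\Gamma$ starting there.
There are consequently at most $\Delta^{2s}$ such sets. The sum of $\xi_{U'}$
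over the admissible sets $U'$ containing a given cell is therefore at most
$\sum_{s\ge1}4^{-s}=1/3$.

The event $A_U$ depends only on the states of units whose links meet $U$. Let
$J_U$ consist of the other admissible sets that contain a cell of $U$ or a cell
linked to one. There are at most $(2K+1)|U|$ such cells, and $A_U$ is mutually
independent of all events indexed outside $J_U\cup\{U\}$. Since
$1-\xi\ge e^{-2\xi}$ for $0\le\xi\le1/2$,
\[
 \prod_{U'\in J_U}(1-\xi_{U'})\ge e^{-2(2K+1)|U|/3}\ge e^{-2K|U|}.
\]
Lemma~\ref{lem:LLL} completes the proof.
\end{proof}

Fix such a choice of states for the rest of the proof.

\section{Performing the switches}\label{sec:shuttle}

In this section we carry out almost all of the plan with $O(dn)$ flips.

\begin{lemma}\label{lem:shuttle}
A sequence of at most $(18q+12)Kn$ flips transforms $G$ into a graph $G^*$ with
the following properties. It contains $T$. For every link, it contains all the
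planned edges of all but at most $21$ units of that link.
\end{lemma}

\begin{proof}
We describe a sequence of switches, each involving two chords, and apply
Lemma~\ref{lem:switch} to each. The tree $T$ is present before and after every
switch. A switch involves either two spare chords or two nonspare chords, and
the new chords inherit this status. Hence the number of spare slots at each
vertex never changes.

Choose one spare chord as the {\em shuttle}, and call its ends the first end and
the second end.

\emph{Moving an end of the shuttle.}
Let the shuttle be $uv$, and suppose that $\dist(u,r_\al)>2$ in the current
graph. Let $r_\al e$ be a spare chord at $r_\al$. The distance condition gives
$r_\al\notin N[v]$ and $e\notin N[u]$. Thus $(v,u,r_\al,e)$ is a switch. It
replaces $uv,r_\al e$ by $r_\al v,ue$, and we declare $r_\al v$ to be the
shuttle. One end has moved from $u$ to $r_\al$, and the other is unchanged. The
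length of this switch is at most $\dist_T(u,r_\al)$.

\emph{Treating one link.}
Consider a link $\al\beta$ with $\beta=\varphi_j(\al)$. Give the first end of
the shuttle the target $r_\al$, and the second end the target $r_\beta$. If
$\dist(r_\al,r_\beta)>5$ in the current graph, one of the ends is at distance
greater than two from its target. Move it there, and repeat if necessary. An end
that has reached its target stays there, so after at most two moves there is a
path $Q$ of length at most five from $r_\al$ to $r_\beta$.

Now go through the switch units of this link that are on. Skip a unit if $xz$ or
$yw$ lies on $Q$, or if $yz$ or $xw$ is currently a spare chord. Otherwise
perform its switch. This is possible because the supports are disjoint. Indeed,
the nonspare chords $xz,yw$ have not been touched, and no other unit has created
$yz$ or $xw$. The path $Q$ survives all these switches.

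For a cell $\al$, let $\lambda_\al$ be the length of the part of the tour
between the first visits to its first and last vertices. Any two vertices of
$\al$ are at distance at most $\lambda_\al$ in $T$, and
$\sum_\al\lambda_\al\le2n$. Walk from $x$ to $r_\al$ in $T$, then along $Q$, and
then from $r_\beta$ to $y$ in $T$. This walk avoids $xz$ and $yw$. So the switch
has length at most $\lambda_\al+\lambda_\beta+5$.

\emph{The order of the links.}
We make one pass for each $j=1,\ldots,K$. In pass $j$ we treat the links
belonging to $\varphi_j$ in increasing order of $\al$. Let $G^*$ be the final
graph.

Since $\varphi_j$ is monotone, the targets of each end occur in the order of the
tour during a pass. The first move of an end in that pass has tree distance less
than $n$. Its later moves have total tree distance at most $2n$. By
Lemma~\ref{lem:switch}, all moves of the two ends in all passes take at most
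$12Kn$ flips.

There are at most $Kn$ links, and each cell meets at most $2K$ of them. The
switches of the units therefore take at most
\[
 2q\sum_{\text{links }\al\beta}(\lambda_\al+\lambda_\beta+5)
 \le2q(4Kn+5Kn)=18Kqn
\]
flips.

\emph{The units that are lost.}
Fix a link $\al\beta$. Every support pair of its units has an end in
$\al\cup\beta$. At any time at most eight spare chords have an end there, and
the spare chords do not move while its units are being switched. By disjointness
of the supports, at most five units are skipped because of $Q$, and at most
eight because of spare chords. Likewise, at most eight path units of the link
use a spare chord of $G$.

For every other unit of the link, the planned edges are tree edges or nonspare
chords. They are present once the link has been treated, and no later switch
removes them. Thus at most $5+8+8=21$ units are lost.
\end{proof}

If $d\ge d_0$, then $q\le d$. If $d<d_0$, then $q$ is an absolute constant. In
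either case Lemma~\ref{lem:shuttle} uses at most $Cdn$ flips, where $C$ is
absolute.

\section{Expansion of the resulting graph}\label{sec:expansion}

We first bound the cuts of $G^*$ that are unions of cells. The tree $T$ will
then account for the passive vertices and for the cells that a cut divides.

For a set $U$ of cells, let $U^+$ be the union of those components $U_i$ of
$\Gamma[U]$ for which $a(U_i)\ge|U_i|/2$.

\begin{lemma}\label{lem:cellcuts}
If $a(U)\le m/2$, then at least $\eta q|U^+|/16$ planned edges of $G^*$ leave
$U$.
\end{lemma}

\begin{proof}
Every component $U_i$ contained in $U^+$ is admissible. By
Lemmas~\ref{lem:states} and~\ref{lem:shuttle}, the number of units that serve
$U_i$ and whose planned edges are present in $G^*$ is at least
\[
 \left(\frac q4-21\right)e_H(U_i)\ge\frac q8\,e_H(U_i)
 \ge\frac{\eta q}{16}|U_i|.
\]
Here we used $q\ge168$ and \eqref{eq:admissible}. Distinct units give distinct
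edges leaving $U_i$. Each such edge ends in a cell adjacent to $U_i$ in
$\Gamma$, and hence outside $U$. It is therefore counted for only one $i$.
Summing over $i$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of flips was bounded in Section~\ref{sec:shuttle}. By
\eqref{eq:cheeger}, it remains to show that $i(G^*)\ge c'd$ for an absolute
constant $c'>0$.

Let $S$ be a nonempty proper subset of the vertices. Replacing $S$ by its
complement if necessary, assume that at most $m/2$ active cells are contained in
$S$. It suffices to prove $e_{G^*}(S)\ge c'd|S|$ for this side of the cut. Let
$U$ be the set of cells contained in $S$, and put $t=e_T(S)$. Since $G^*$
contains $T$, we have $t\le e_{G^*}(S)$.

\emph{Case 1: $d\ge d_0$.}
The cells are single vertices, so $U=S$. We may assume $t<d|S|/16$. Let $p$ be
the number of passive vertices in $S$. By \eqref{eq:tree}, $pd/2\le2|S|+t$. As
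$d\ge32$, this gives
\[
 p\le\left(\frac4d+\frac18\right)|S|\le\frac{|S|}4.
\]
A component of $\Gamma[U]$ outside $U^+$ has more passive than active vertices.
These components therefore have at most $2p$ vertices altogether, and
$|U^+|\ge|S|/2$. Lemma~\ref{lem:cellcuts} and $q\ge d/(200K)$ yield
\[
 e_{G^*}(S)\ge\frac{\eta q}{32}|S|\ge\frac{\eta}{6400K}\,d|S|.
\]

\emph{Case 2: $d<d_0$.}
Now $U^+=U$, and $q,D,\Delta$ are absolute constants. Call a cell {\em mixed} if
it meets both $S$ and its complement. The tour crosses the cut between the first
visits to two vertices of each mixed cell. These parts of the tour are disjoint,
and the whole tour crosses the cut $2t$ times. Hence there are at most $2t$
mixed cells.

A planned edge leaving $U$ either leaves $S$ or ends in a mixed cell. Each cell
meets at most $\Delta$ support pairs. By Lemma~\ref{lem:cellcuts},
\begin{equation}\label{eq:wholecells}
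 \frac{\eta q}{16}|U|\le e_{G^*}(S)+2\Delta t\le(2\Delta+1)\,e_{G^*}(S).
\end{equation}
By \eqref{eq:tree}, the set $S$ has at least $(d-2)|S|-t$ slots. They all lie in
cells of $U$ or in mixed cells. Thus
\[
 |S|\le(d-2)|S|\le3D(|U|+2t)+t.
\]
Together with \eqref{eq:wholecells}, this bounds $|S|$ by an absolute constant
times $e_{G^*}(S)$. Since $d<d_0$, the required inequality follows.
\end{proof}

\section{Graphs that need many flips}\label{sec:lower}

In this section we prove Theorem~\ref{thm:lower}. Both parts use chains of the
graph $L_d=K_{d+1}-e$. The two ends of its missing edge are called its left and
right vertices, and the other $d-1$ vertices are its middle vertices. In a chain,
the right vertex of each copy is joined to the left vertex of the next.

We use the Rayleigh principle in the form
\begin{equation}\label{eq:rayleigh}
 \mu(G')\le\frac{\sum_{uv\in E(G')}(y_u-y_v)^2}{\|\y-\bar y\1\|^2},
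\end{equation}
where $\y$ is any nonconstant vector and $\bar y$ is its mean.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Close a chain of $n/(d+1)$ copies of $L_d$ into a ring. The result is
connected and $d$-regular. Let $S$ be the union of half of the copies, taken
consecutively. Two edges leave $S$, and each flip increases this number by at
most two. Give the value $1$ to the vertices of $S$ and the value $-1$ to the
others. Then \eqref{eq:rayleigh} gives $\mu(G')\le4(2k+2)/n$.

(ii) By \cite[Theorem~1.3]{AbGh}, a $\mu$-minimal $d$-regular graph $G$ of odd
degree and large order has the following form. It consists of a chain
$B_1,\ldots,B_s$ of copies of $L_d$ and two end subgraphs of total order
$O_d(1)$, each attached to the chain by one bridge. Thus $n=(d+1)s+O_d(1)$.

We modify the trial vector of \cite[Section~3]{AbGh}. Put
\[
 z_j=\cos\frac{(2j-1)\pi}{2s}\quad(1\le j\le s),\qquad
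 \delta_j=z_{j+1}-z_j\quad(1\le j<s).
\]
Then
\[
 \sum_jz_j=0,\qquad\sum_jz_j^2=\frac s2,\qquad
 \sum_j\delta_j^2\le\frac{\pi^2}{2s},\qquad|\delta_j|\le\frac\pi s.
\]

Call $B_j$ {\em intact} if none of its vertices lies on the path of any of the
$k$ flips. At most $4k$ copies are not intact. Define $\y$ on $G$ from left to
right, starting with the value $z_1$ on the left end subgraph. In an intact copy
$B_j$ with $j<s$, the value changes by $\delta_j/(d+1)$ from the left vertex to
the middle vertices. It changes by the same amount from the middle vertices to
the right vertex, and by $(d-1)\delta_j/(d+1)$ across the next bridge. Along
every other edge it does not change. The numerator of \eqref{eq:rayleigh} for
$G$ is then at most
\[
 \frac{2(d-1)+(d-1)^2}{(d+1)^2}\sum_j\delta_j^2
 \le\frac{d-1}{d+1}\cdot\frac{\pi^2}{2s}.
\]

Every edge of $G$ with both ends outside the intact copies has equal values at
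its ends. The path of a flip avoids the intact copies, so its four values are
equal. The same property therefore holds after the flip, and the numerator does
not change. By induction, the numerator for $G'$ equals that for $G$.

Finally, put $\varepsilon=(4k+1)\pi/s$. Every $v\in V(B_j)$ satisfies
$|y_v-z_j|\le\varepsilon$. Keeping only the vertices of the chain and using the
triangle inequality, we obtain
\[
 \|\y-\bar y\1\|\ge\sqrt{\frac{(d+1)s}2}-\varepsilon\sqrt{(d+1)s}
 =(1-\sqrt2\,\varepsilon)\sqrt{\frac{(d+1)s}2}.
\]
Choose $c_d$ so that $\varepsilon\le1/2$ whenever $k\le c_dn$ and $n$ is large.
Then \eqref{eq:rayleigh} gives
\[
 \mu(G')\le\frac{(d-1)\pi^2}{(1-\sqrt2\,\varepsilon)^2(d+1)^2s^2}
 \le\left(1+C_d\frac{k+1}n\right)\frac{(d-1)\pi^2}{n^2}.\qedhere
\]
\end{proof}

\end{document}
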